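\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wl}{\underline{w}}
\newcommand{\wu}{\overline{w}}

\title{Self-replication of spots and the recolonization of bare soil in a reduced model for dryland vegetation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the initial value problem for the 2-component reduction of the Gilad et al.\ dryland model, in one space dimension and in a singular limit in which water spreads further and responds more slowly than biomass. Simulations of this model show vegetation that invades bare soil and leaves spots and gaps behind. We determine the rainfall threshold for this process explicitly. Below it, a small patch remains a single spot for all time. Above it, the patch splits, and its outer fronts advance at positive speed for all time. This includes rainfall levels at which every spatially uniform solution collapses to bare soil. We then follow solutions of the full system through the splitting event, in which the plateau of a spot reaches the fold of the slow manifold and two new fronts appear. As a result we prove the existence of self-replication cascades of any prescribed length: for rainfall just above the threshold, one spot turns into $2,4,6,\dots,2N$ spots by repeated splitting of the outermost ones. The waiting times between the splittings are computed at leading order.
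\end{abstract}

\section{Introduction}

Dryland vegetation can outlast a drought by arranging itself in patches that collect water from the surrounding bare soil. Spatial patterns may thus persist where uniform vegetation would have tipped into desert \cite{Rietkerk}. Most of the mathematical support for this idea concerns the existence and linear stability of patterns that are already in place. Whether a degraded landscape can recover is a question about the initial value problem: can a single surviving patch rebuild a pattern?

In simulations, patches do this by growing and dividing. Such self-replication was found numerically by Pearson \cite{Pearson} and observed in chemical experiments in \cite{Lee}. It has since been studied by singular perturbation methods \cite{DKZ} and by bifurcation theory \cite{NU}, and reduced models distinguish the splitting of all pulses from splitting at the edge of a group \cite{ENU}. For flat-topped spots, Kerner and Osipov \cite{KO} described how splitting begins when the plateau reaches a fold of the nullcline. The work closest to ours is that of Kolokolnikov, Ward and Wei \cite{KWW}, who located this threshold, analyzed the associated core problem and verified conditions proposed in \cite{NU}. Recent asymptotic studies include \cite{XiaGai,ZhouFrey}. These works explain why a steady spot is lost, while the evolution that follows is described formally or numerically.

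The rigorous theory of front motion in singularly perturbed systems \cite{AHM,Chen,HNM} does not cover this evolution either. It applies while the fast equation is bistable, and splitting starts where bistability ends. The fold is present in equations with relay hysteresis \cite{CGT}, but the fast variable does not diffuse there, and it is this diffusion that opens a gap. We are not aware of a published proof that follows a solution through the splitting of a spot in a model of the type considered here.

Our starting point is the paper of Ja\"{\i}bi, Doelman, Chirilus-Bruckner and Meron \cite{JDCM} on the following reduction of the model of Gilad et al.\ \cite{Gilad}, for biomass $B$ and soil water $W$:
\begin{equation}\label{model}
\begin{aligned}
B_t&=B_{xx}+(aW-1)B+WB^2-WB^3,\\
W_t&=\eps^{-2}W_{xx}+\Psi-(\Phi+\Omega B+\Theta B^2)W .
\end{aligned}
\end{equation}
They constructed many stationary and uniformly traveling patterns. They also reported a front that moves into bare soil and deposits a periodic pattern \cite[section 4.1]{JDCM}, and left it for further study. We take $a,\Theta>0$ and $\Omega\ge0$, and set
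\[
r=\frac\Psi\Phi,\quad k(b)=1+\frac{\Omega b+\Theta b^2}{\Phi},\quad
\eta=\eps\sqrt\Phi,\quad\theta=\frac{\eps}{\sqrt\Phi},\quad X=\eta x,\quad s=\eta t .
\]
Writing $(b,w)$ for $(B,W)$, we obtain
\begin{equation}\label{pde}
\eta\, b_s=\eta^2b_{XX}+F(b,w),\qquad \theta\, w_s=w_{XX}+r-k(b)w,\qquad X\in\R,
\end{equation}
with $F(b,w)=b\,(w(a+b-b^2)-1)$. The parameter $r$ measures rainfall, and $(0,r)$ is the bare soil state. We keep $a$, $r$ and $k$ fixed and let $\theta$ and $\Phi=\eta/\theta$ be small, with no relation between them. In other words, $\eps^2\ll\Phi\ll1$. Biomass then relaxes in a time $\eta$, water in a time $\theta$, and fronts move in a time of order $1$.

Two water levels play a role: the fold value $w_F=4/(1+4a)$ and the Maxwell value $w_M=9/(2+9a)$. For $w\ge w_F$ the nonzero roots of $F$ are $b_\pm(w)=\frac12\pm(1/w_F-1/w)^{1/2}$. We assume throughout that
\begin{equation}\label{standing}
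w_M<r<\min\{1/a,\;k(\tfrac12)w_F\}.
\end{equation}
Thus bare soil is stable, and there is too little rain for a uniform state on the branch $b_+$. The threshold that governs all our results is
\begin{equation}\label{rstar}
r_*=w_F+\Big(2\int_{w_F}^{w_M}\big(k(b_+(w))-1\big)\,w\,dw\Big)^{1/2}.
\end{equation}

For $r<r_*$ we prove that a short patch remains a single spot forever. For $r>r_*$ the outer fronts of any patch advance forever at positive speed (Theorem \ref{T:threshold}), and a short patch splits at an explicit time (Corollary \ref{C:first}). The statements on confinement and spreading hold for fixed small $\theta$ and $\Phi$, uniformly in time. They apply even if bare soil is the only uniform equilibrium (Remark \ref{R:tipping}). Next we show that solutions converge to a reduced flow for the front positions, and that this convergence continues through splitting events (Theorem \ref{T:passage}). Finally we solve the reduced flow for $r$ slightly above $r_*$, and obtain arbitrarily long cascades of edge splitting (Theorem \ref{T:cascade}).

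System (\ref{pde}) has no comparison principle. In its place we use a one-sided constraint: water cannot fall appreciably below $w_F$, because the vegetation that consumes it would die first. This constraint protects the outer fronts regardless of what happens behind them. It also confines the collapse in a splitting spot to a zone whose width grows only linearly in time. A zone that small cannot restore the water balance unless its biomass drops by a definite amount, and such a drop opens a gap.

The paper is organized as follows. Section \ref{S:setup} treats the fast and slow reduced problems and their local relation to (\ref{pde}). In section \ref{S:main} we first establish the threshold (section \ref{S:threshold}), then study the passage through a splitting (sections \ref{S:critical} and \ref{S:passage}), and then construct the cascade (section \ref{S:cascade}). Section \ref{S:disc} contains a discussion.

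\begin{remark}\rm
In the cascade, the admissible size of $r-r_*$, $\theta$ and $\Phi$ depends on the number of splittings. We do not prove that a single solution splits infinitely often, or that its wake becomes periodic.
\end{remark}

\section{Set-up of the initial value problem}\label{S:setup}

Let $\beta_0=\frac12b_-(r)>0$. A \emph{patch of half-width} $\ell>0$ is an initial condition with $w\equiv r$ and $0\le b\le1$, such that $b\ge\frac12$ on $[-\ell,\ell]$ and $b\le\beta_0$ outside $[-\ell-\eta,\ell+\eta]$. The solution is global, with $0\le b\le 1$ and $0\le w\le r$. The letters $C$ and $\kappa$ denote large and small positive constants that do not depend on the small parameters. The heat kernel gives
\begin{equation}\label{wreg}
|w(X,s)-w(X',s')|\le C|X-X'|+C\big(|s-s'|/\theta\big)^{1/2}.
\end{equation}
A \emph{singular sequence} is a sequence of solutions $(b_n,w_n)$ that start from patches of the same half-width and have $\theta_n,\Phi_n\to0$.

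\subsection{The fast reduced problem}

In the variables $\xi=X/\eta$ and $t=s/\eta$, water is locally constant by (\ref{wreg}), and biomass obeys
\begin{equation}\label{fast}
u_t=u_{\xi\xi}+F(u,w_0),\qquad 0\le u\le1,\quad 0\le w_0\le r .
\end{equation}
For $w_0>w_F$ this equation is bistable. It has a decreasing wave $\phi(\xi-c(w_0)t)$ from $b_+(w_0)$ to $0$, where \cite[section 2.1]{JDCM}
\[
c(w)=\sqrt{w/2}\,\big(3(1/w_F-1/w)^{1/2}-\tfrac12\big).
\]
We have $c'\ge\kappa$ on $(w_F,r]$, $c(w_M)=0$, and $c(w_F)=-c_F$ with $c_F=\sqrt{w_F/8}$. For $w<w_F$ we set $b_+(w)=\frac12$ and $c(w)=-c_F$. We use three facts about (\ref{fast}).

\smallskip\noindent
{\bf (F1)} A solution defined for all $t\in\R$ satisfies $u\le b_+(w_0)$. It vanishes if $w_0<w_F$ or if $u\le\beta_0$, and it equals $b_+(w_0)$ if $u\ge\frac12$. This follows by comparison with spatially constant solutions.

\smallskip\noindent
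{\bf (F2)} (Fife and McLeod \cite{FM}.) Let $w_0>w_F$, and suppose that $u(\cdot,0)\ge\frac12$ for $\xi\le0$ and $u(\cdot,0)\le\beta_0$ for $\xi\ge L$. Then
\[
\phi(\xi-ct+C)-Ce^{-\kappa t}\le u\le\phi(\xi-ct-C)+Ce^{-\kappa t},
\]
with constants that depend on $L$ and are locally uniform in $w_0$. Every solution with $\liminf_{\xi\to-\infty}u>b_-$ and $\limsup_{\xi\to\infty}u<b_-$ at $t=0$ converges uniformly to a translate of the wave. The wave is Lyapunov stable in $L^\infty$. (Values above $b_+$ are harmless, since $F<0$ there.)

\smallskip\noindent
{\bf (F3)} If $w_0=w_F$, $u\le\frac12$ and $u\not\equiv\frac12$, then $u\to0$ locally uniformly as $t\to\infty$. Indeed, $z=1-2u$ solves $z_t=z_{\xi\xi}+\frac14w_Fz^2(1-z)$. By the hair-trigger theorem of Aronson and Weinberger \cite{AW}, nonzero solutions of $z_t=z_{\xi\xi}+f(z)$ with values in $[0,1]$ tend to $1$ locally uniformly if $f(0)=f(1)=0$, $f>0$ on $(0,1)$ and $\liminf_{z\downarrow0}z^{-3}f(z)>0$.

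\subsection{The slow reduced problem}

Define
\[
g(w)=k(b_+(w))w-r,\qquad P(w)=\int_{w_M}^w\big(k(b_+(v))-1\big)v\,dv ,
\]
so that $P'(w)=g(w)+r-w$. By (\ref{standing}), $g>0$ on $[w_F,r]$. If vegetation occupies a set $E\subset\R$, the quasi-steady water profile $w^E$ is the bounded solution of
\begin{equation}\label{slow}
w''=\N_E(X,w):=w-r+P'(w)\one_E(X).
\end{equation}
Since $\N_E$ increases in $w$ with slope at least $1$, this solution is unique, lies in $[0,r]$, and decreases when $E$ grows.

If $z$ is bounded and $-z''+Az=f$ with $A\ge1$, multiplication by $\operatorname{sign}z$ gives $\|Az\|_{L^1}\le\|f\|_{L^1}$, and hence
\begin{equation}\label{L1}
\|z\|_{W^{1,\infty}}+\|z\|_{L^1}+\|z''\|_{L^1}\le C\|f\|_{L^1}.
\end{equation}
In particular, these norms of $w^E-w^{E'}$ are bounded by $C|E\triangle E'|$.

A \emph{pattern} is a finite union $E$ of bounded open intervals, the \emph{spots}, with disjoint closures. Its edges are $x_1<x_2<\cdots$, and the \emph{reduced flow} is
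\begin{equation}\label{flow}
x_i'=(-1)^i\,c\big(w^E(x_i)\big).
\end{equation}
Thus each edge moves out of its spot with speed $c_i=c(w^E(x_i))$. We call $E$ \emph{regular} if $\min w^E>w_F$, and \emph{critical} if $\min w^E=w_F$.

Consider the single spot $E=(-\ell,\ell)$. Its minimum $w^E(0)$ decreases strictly with $\ell$, and reaches $w_F$ at a unique value $\ell_*$. For $\ell\le\ell_*$, the first integrals of (\ref{slow}) show that the edge value $e(\ell)=w^E(\ell)$ satisfies
\[
\tfrac12(r-e)^2=\int_{w^E(0)}^{e}g(v)\,dv .
\]
Hence $e$ decreases strictly from $r$ to $w_*:=e(\ell_*)$. Evaluating the identity at $\ell_*$ gives
\begin{equation}\label{Delta}
\Delta:=P(w_*)=\tfrac12(r-w_F)^2-\tfrac12(r_*-w_F)^2 .
\end{equation}
The reduced flow is $\ell'=c(e(\ell))$. If $r<r_*$, then $w_*<w_M$ and there is a unique attracting equilibrium $\ell_s\in(0,\ell_*)$. It corresponds to the stationary spot of \cite[section 3.5]{JDCM}. If $r>r_*$, then $c(w_*)>0$ and the spot becomes critical in finite time.

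\subsection{The full system on its two short time scales}

\begin{lemma}\label{L:step}
Let $w_1\in(w_F,r]$ and $\nu>0$. There are $L\ge1$, $T>0$ and arbitrarily large $R$ such that the following statements, and their mirror images, hold for small $\theta$ and $\Phi$. Let $Y\in\R$, $s\ge0$, $t\in[T,2T]$, $s'=s+\eta t$ and $c=c(w(Y,s))$.

\smallskip\noindent
{\rm (a)} If $w(Y,s)\ge w_1$ and $b(\cdot,s)\ge\frac12$ on $[Y-\eta R,Y]$, then $b(\cdot,s')\ge\frac12$ on $[Y-\frac12\eta R,\,Y+\eta(c-\nu)t]$.

\smallskip\noindent
{\rm (b)} If $b(\cdot,s)\le\beta_0$ on $[Y,Y+\eta R]$, then $b(\cdot,s')\le\beta_0$ on $[Y+\eta(c+\nu)t,\,Y+\frac12\eta R]$.

\smallskip\noindent
{\rm (c)} Assume the hypotheses of {\rm (a)}, and let $b(\cdot,s)\le\beta_0$ on $[Y+\eta L,Y+\eta R]$. Then there is $Y'$ with $|Y'-Y-\eta ct|\le\eta\nu t$ such that $b(\cdot,s')\ge\frac12$ on $[Y-\frac12\eta R,Y']$ and $b(\cdot,s')\le\beta_0$ on $[Y'+\eta L,Y+\frac12\eta R]$.
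\end{lemma}

\noindent{\bf Proof.}
We first consider (\ref{fast}) with $R=\infty$. Then (a) and (b) hold for large $t$, with a fixed positive margin in the inequalities for $u$, by comparison with step data and (F2). As $F$ increases with $w_0$, it suffices to compare with finitely many values $w_0\in(w_F,r]$.

For (c), choose $L$ such that each wave with $w_0\in[w_1,r]$ drops from $\frac12(\frac12+b_+)$ to $\frac12\beta_0$ within distance $L$. It is enough to show that $u(\cdot,t)$ approaches the set of translates $\phi(\cdot-ct-\xi_0)$, $|\xi_0|\le C$, uniformly in the data and in $w_0$. Otherwise (F2) and parabolic compactness give a solution, defined for all $t$, that lies between two translates of a wave without being one.

No such solution exists (cf.\ \cite{BH}). Its profiles in the moving frame converge uniformly along some sequence $t\to-\infty$, and the solution starting from the limit converges to a wave. So it is arbitrarily close to a wave at arbitrarily early times, and by stability it is a wave.

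We now return to (\ref{pde}). For $|\xi|\le R$ and $t\le2T$, water differs from $w(Y,s)$ by $O(\eta R+\sqrt{\Phi T})$. The influence on $|\xi|\le R/2$ of the data outside $[-R,R]$ tends to zero as $R\to\infty$. The margins absorb both errors. \hfill$\Box$

\begin{lemma}\label{L:water}
Take a singular sequence and arbitrary points $(X_n,s_n)$. Along a subsequence, $w_n(X_n+X,s_n+\theta_n\tau)$ converges locally uniformly to a function $W(X,\tau)$, defined for $\tau\ge\tau_0=-\lim s_n/\theta_n$. If $\tau_0$ is finite, then $W(\cdot,\tau_0)=r$. Moreover,
\begin{equation}\label{W}
W_\tau=W_{XX}-h,\qquad W-r\le h\le g(W),\qquad W\ge w_F .
\end{equation}
On open sets where $b_n\ge\frac12$ for all large $n$ we have $h=g(W)$. On those where $b_n\le\beta_0$ we have $h=W-r$.
\end{lemma}

\noindent{\bf Proof.}
Convergence follows from (\ref{wreg}), and $h$ is a weak-$*$ limit of $k(b_n)w_n-r$. Rescale $b_n$ to the variables $(\xi,t)$ around any points that stay in a compact subset of $\{\tau>\tau_0\}$. Since $\Phi_n\to0$, each limit solves (\ref{fast}) for all $t\in\R$. Now (F1) gives the assertions on $h$, and shows that $h=W-r<0$ wherever $W<w_F$. Hence $z=(w_F-W)_+$ is a bounded subsolution of $z_\tau=z_{XX}-z$. It vanishes at $\tau_0$, or else $\tau_0=-\infty$. In both cases $z=0$. \hfill$\Box$

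\medskip
The last argument also gives a comparison rule. If $h\le\N_E(X,W)$ for $\tau<0$, then $W(\cdot,0)\ge w^E$. If $h\ge\N_E(X,W)$ and $\tau_0=-\infty$, then $W(\cdot,0)\le w^E$. The same holds with a stationary source term, and on subintervals of $\R$ when the boundary values are ordered.

\section{Spreading and splitting spots}\label{S:main}

\subsection{The threshold between confinement and invasion}\label{S:threshold}

\begin{theorem}\label{T:threshold}
Let $\nu,\ell>0$. Suppose that either {\rm (i)} $r<r_*$ and $\ell<\ell_*$, or {\rm (ii)} $r>r_*$. If $\theta$ and $\Phi$ are sufficiently small, then the solution starting from any patch of half-width $\ell$ has the following properties. For every $s\ge\nu$ there are points $Y^-(s)<Y^+(s)$ such that
\[
b(Y^\pm(s),s)\ge\tfrac12,\qquad b(\cdot,s)\le\beta_0\ \text{ outside }[Y^-(s)-\nu,\,Y^+(s)+\nu].
\]
In case {\rm (i)}, $b\ge\frac12$ on all of $[Y^-,Y^+]$, and $|\frac12(Y^+-Y^-)-\ell_s|\le\nu$ from some time on that does not depend on $\theta$ and $\Phi$. In case {\rm (ii)}, $c(w_*)>0$ and
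\[
(c(w_*)-\nu)\,s\le\pm Y^\pm(s)-\ell\le(c(r)+\nu)\,s\qquad\text{for all }s\ge\nu .
\]
\end{theorem}

For comparison, every patch dies out if $r<w_M$. Indeed, $b$ is then a subsolution of (\ref{fast}) with $w_0=r$, for which vegetation retreats.

\medskip\noindent{\bf Proof.}
We begin with (ii), and consider the right front. Choose $w_M<w_1<w_2<w_*$ with $c(w_1)>c(w_*)-\nu/2$. Apply Lemma \ref{L:step} with tolerance $\frac12\min\{\nu,c(w_1)\}$, and put $s_j=j\eta T$. Starting from $Y_0=\ell$, we construct points $Y_j$ such that
\begin{equation}\label{front}
b(\cdot,s_j)\ge\tfrac12\ \text{on }[Y_j-\eta R,Y_j],\qquad b(\cdot,s_j)\le\beta_0\ \text{on }[Y_j+\eta L,\infty).
\end{equation}
Suppose that (\ref{front}) holds and that $w(Y_j,s_j)\ge w_2$. Then part (c) of the lemma provides $Y_{j+1}>Y_j$. The mirror image of (a), applied at $Y_j-\eta R$, shows that the rear end of the vegetated interval does not retreat. Part (b) takes care of the remaining half-line. So (\ref{front}) holds at $j+1$, and the increment $Y_{j+1}-Y_j$ obeys the required speed bounds. Intermediate times are covered by taking $t\in[T,2T]$.

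It remains to show that $w(Y_j,s_j)\ge w_2$ never fails. Suppose that it does along a singular sequence, and apply Lemma \ref{L:water} at the first point of failure. The earlier front positions lie to the left of $Y_j$, so $h=W-r$ for $X>0$ and $\tau<0$. Let $Z=w^{(-2\ell_*,0)}$ be the profile of the critical spot whose right edge is at $0$. On $X>-\ell_*$, the function $W$ is a supersolution of the equation solved by $Z$. At $X=-\ell_*$ we have $W\ge w_F=Z$. Hence $W(0,0)\ge Z(0)=w_*>w_2$, a contradiction.

For (i), let $K\subset(0,\ell_*)$ be a compact interval with $\ell$ and $\ell_s$ in its interior. Choose $w_1>w_F$ strictly below the minimum of $w^{(-l,l)}$ for all $l\in K$, and apply Lemma \ref{L:step} with a small tolerance $\nu'$. We construct intervals $I_j$, of half-width $l_j$, such that $b(\cdot,s_j)\ge\frac12$ on $I_j$ and $b(\cdot,s_j)\le\beta_0$ outside the $\eta L$-neighborhood of $I_j$. The lemma continues this construction as long as $l_j\in K$ and $w(\cdot,s_j)\ge w_1$.

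The endpoints move with bounded speed, so they are stationary on the time scale $\theta$. Lemma \ref{L:water} and the comparison rule therefore give $w(\cdot,s_j)\ge w^{I_j}-o(1)$. They also give $w(\cdot,s_j)=w^{I_j}+o(1)$ if $s_j\ge\sqrt\theta$. Both errors are uniform in $j$ and $X$. So the bound $w\ge w_1$ persists, and for $s_j\ge\sqrt\theta$,
\[
l_{j+1}-l_j=\eta T\big(c(e(l_j))+O(\nu')+o(1)\big).
\]
Before that time $l_j$ changes by $O(\sqrt\theta)$. Since $c(e(l))$ has the sign of $\ell_s-l$, the sequence stays in $K$ if $\nu'$ is small. It enters the $\nu/2$-neighborhood of $\ell_s$ in bounded time and remains there. \hfill$\Box$

\begin{remark}\label{R:tipping}\rm
Take $k(b)=1+24b^2$ and let $a\downarrow0$. Then $r_*\to4+\sqrt{24(3-2\log2)}\approx10.22$. A uniform vegetated state requires $r=k(b)/(a+b-b^2)$, and the infimum of this expression over admissible $b$ tends to $12$. For small $a$ and $10.3<r<11.9$, bare soil is thus the only uniform equilibrium. By the Poincar\'e--Bendixson theorem it attracts all uniform solutions. Nevertheless (\ref{standing}) holds, and every patch spreads forever.
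\end{remark}

\subsection{Critical patterns and their continuation}\label{S:critical}

Let $E$ be a critical pattern. Since $w^E$ is strictly concave outside $E$, the value $w_F$ is attained only inside spots. It is attained at nondegenerate minima, because $g(w_F)>0$. We only need the case in which $E$ is even and the set of these minima is $\C=\{\pm X_*\}$, where $X_*=0$ is allowed. Write $d(X)=\dist(X,\C)$.

Let $\psi$ be the bounded solution of
\[
\psi''=\partial_w\N_E(X,w^E)\,\psi\ \text{ on }\R\setminus\C,\qquad\psi=1\ \text{ on }\C .
\]
The coefficient is at least $1$ and at most $C(1+1/d)$. Hence $\psi$ is continuous, $0<\psi\le2e^{-d}$, and $|\psi'|\le C(1+|\log d|)$. For outward edge speeds $c_i$ that respect the symmetry, we define
\begin{equation}\label{load}
\Lambda=\frac1{|\C|}\sum_i\psi(x_i)\,P'(w^E(x_i))\,c_i,\qquad \Lambda_F=2c_FP'(w_F).
\end{equation}
The \emph{load} $\Lambda$ measures how fast the moving edges draw water away from a point of $\C$. The constant $\Lambda_F$ measures how fast an opening gap releases water there.

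\begin{lemma}\label{L:load}
For $\sigma\downarrow0$, let $E_\sigma$ be an even pattern obtained by moving the edges of $E$ outward by $\sigma c_i+o(\sigma)$. Let $f_\sigma\ge0$ be even, bounded and supported in $\{d\le C\sigma\}$, with mass $m\sigma+o(\sigma)$ near each point of $\C$. Let $w_\sigma$ be the bounded solution of $w''=\N_{E_\sigma}(X,w)-f_\sigma$. For small $\sigma$,
\[
\min w_\sigma\ge w_F+\sigma^{3/2}\quad\text{if }m>\Lambda,\qquad w_\sigma(X_*)<w_F\quad\text{if }m<\Lambda .
\]
\end{lemma}

\noindent{\bf Proof.}
The difference $z=w_\sigma-w^E$ solves $-z''+Az=f$, where $A\ge1$ is the difference quotient of $\N_E$ and
\[
f=f_\sigma-P'(w_\sigma)(\one_{E_\sigma}-\one_E).
\]
By (\ref{L1}), $|z|+|z'|\le C\sigma$. The function $g$ has a square root singularity at $w_F$, and $w^E-w_F\ge\kappa\min\{d^2,1\}$. Therefore
\[
A\le C+C\min\{1/d,\;|z|^{-1/2}\}.
\]
Define $\psi_\sigma$ like $\psi$, with coefficient $A$. It obeys the same bounds, and so converges uniformly to $\psi$. With $z_0=z(\pm X_*)$, Green's identity gives
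\[
z_0\int A\psi_\sigma=\int f\psi_\sigma=|\C|\,(m-\Lambda)\,\sigma+o(\sigma).
\]
If $z_0=0$, the left side is to be read as $0$: the boundary terms then vanish because $|z|\le C\sigma d$. Thus, for $m\neq\Lambda$, the number $z_0$ is nonzero and has the sign of $m-\Lambda$.

Splitting the integral at $d=|z_0|$ gives $\int A\psi_\sigma\le C\log(1/|z_0|)$, and hence $|z_0|\gg\sigma^{3/2}$. Finally,
\[
w_\sigma\ge w_F+\kappa\min\{d^2,1\}+z_0-C\sigma\min\{d,1\}\ge w_F+z_0-C\sigma^2 .\qquad\Box
\]

Suppose that a solution of (\ref{flow}) is critical at $s=s_*$, and put $\sigma=s-s_*$. We continue it by inserting a pair of coincident edges at each point of $\C$. The vector field is continuous, so a solution exists. Each new gap has width $2c_F\sigma+o(\sigma)$, and acts in Lemma \ref{L:load} as a source with $m=\Lambda_F$. If $\Lambda<\Lambda_F$, every such solution therefore satisfies
\begin{equation}\label{margin}
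\min w^{E(s)}\ge w_F+\sigma^{3/2}\quad\text{for small }\sigma>0 .
\end{equation}
We also have
\begin{equation}\label{cLip}
|c(w)-c(w')|\le C\,|w-w'|\,(w'-w_F)^{-1/2}\qquad(w'>w_F),
\end{equation}
and $\sigma^{-3/4}$ is integrable. By Gronwall's lemma the continuation is unique, and hence even.

We call the splitting \emph{simple} if $\C=\{\pm X_*\}$ and $0<\Lambda<\Lambda_F$. A \emph{reduced orbit} is a solution of (\ref{flow}) that starts from $(-\ell,\ell)$ with $\ell<\ell_*$, in which no edges collide, and which is regular except at finitely many simple splittings.

For a single spot the load is explicit. Both $\psi$ and $(w^E)'$ solve the linearized equation on a critical spot. Their Wronskian is constant on each side of the minimum, and its limit at the minimum gives
\begin{equation}\label{wronski}
\psi\,g(w^E)-\psi'\,(w^E)'=g(w_F).
\end{equation}
At an edge next to an unbounded gap we have $\psi'=\mp\psi$ and $(w^E)'=\pm(r-w^E)$, so that $\psi P'(w^E)=g(w_F)$. For a single spot this yields $\Lambda=2g(w_F)c(w_*)$.

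\subsection{The passage of the full system through a splitting}\label{S:passage}

\begin{theorem}\label{T:passage}
Let $E(s)$, $0\le s<\bar s$, be a reduced orbit with $E(0)=(-\ell,\ell)$. Consider a singular sequence that starts from even patches of half-width $\ell$. Then $w_n\to w^{E(s)}$ locally uniformly on $\R\times(0,\bar s)$, and
\[
b_n\to b_+(w^{E(s)})\,\one_{E(s)}
\]
locally uniformly away from the edges and the splitting points. Evenness of the patches is not needed as long as all splittings occur at $X=0$.
\end{theorem}

\noindent{\bf Proof.}
We track the two phases separately, in the spirit of \cite{BS}. Let $\V$ be the set of points $(X,s)$, $s>0$, that have a neighborhood on which $b_n\ge\frac12$ for all large $n$. Define $\D$ in the same way with $b_n\le\beta_0$. We denote their time slices by $\V_s$ and $\D_s$. Let $\wl(X,s)$ and $\wu(X,s)$ be the lower and upper limits of $w_n(X_n,s_n)$ over all $(X_n,s_n)\to(X,s)$. Lemma \ref{L:water} and the comparison rule give
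\begin{equation}\label{sandwich}
\max\{w_F,\,w^{\R\setminus\D_s}\}\le\wl(\cdot,s)\le\wu(\cdot,s)\le w^{\V_s}.
\end{equation}

Apply Lemma \ref{L:step}(a,b) and the mirror images at all admissible points of an interval, and iterate in time. This gives two propagation rules, valid until the endpoints of the interval meet.
\begin{itemize}
\item An interval in $\V_s$ persists while $\wl>w_F$ on it. An endpoint near which $\wl\ge w'$ moves outward with speed at least $c(w')$.
\item An interval in $\D_s$ always persists. An endpoint near which $\wu\le w'$ moves outward with speed at least $-c(w')$.
\end{itemize}
In particular, both kinds of intervals retreat with bounded speed.

Let $\mu(s)$ be the least number with the following property: each point at distance greater than $\mu(s)$ from the edges of $E(s)$ lies in $\V_s$ if it is in $E(s)$, and in $\D_s$ otherwise. By (\ref{sandwich}) and (F1), it suffices to prove that $\mu=0$ on the regular stages, and to control $\V$ and $\D$ away from $\C$ and the edges at the splitting times. The latter is done in Step 2.

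\smallskip\noindent{\it Step 1: regular stages.}
Suppose that $2\mu(s)$ is smaller than all spots and gaps of $E(s)$, and that $\wl>w_F$ for a short time after $s$. If $E(s)$ is regular and $\mu(s)$ is small, the second condition follows from (\ref{sandwich}), (\ref{L1}) and the bounded speed of $\D$. The propagation rules give $\mu(s')\le\mu(s)+C(s'-s)$ for $s'>s$ near $s$. Thus $\wl$ and $\wu$ differ from $w^{E(s)}$ by at most $C(\mu(s)+s'-s)$. Using the rules again, together with (\ref{cLip}), we bound the upper right Dini derivative:
\begin{equation}\label{dini}
D^+\mu(s)\le C\big(\min w^{E(s)}-w_F\big)^{-1/2}\mu(s).
\end{equation}
Since $\mu-Cs$ is nonincreasing, (\ref{dini}) can be integrated.

The lower bound for $W$ in the comparison rule also holds near $s=0$. So the propagation rules apply to the initial patch, and $\mu(s)\le Cs$ for small $s$. It follows that $\mu=0$ up to the first splitting. Likewise, $\mu=0$ persists on any later regular stage once it holds there.

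\smallskip\noindent{\it Step 2: the collapse is confined.}
Assume that $\mu=0$ before a splitting time $s_*$. Put $w^*=w^{E(s_*)}$, and let $\sigma=s-s_*\ge0$ be small. The bounded speed of $\D$ gives $\wl\ge w^*-C\sigma$.

Fix $d_0>0$ with $[X_*-d_0,X_*+d_0]\subset E(s_*)$, and let $W$ be a limit from Lemma \ref{L:water} at $(0,s)$. For a large constant $C_1$, compare $W$ with $w^*(\cdot-C_1\sigma)$ on $[X_*+C_1\sigma,X_*+d_0]$. At the left endpoint $W\ge w_F=w^*(X_*)$. At the right endpoint the order is correct because $(w^*)'(X_*+d_0)>0$. Since $h\le g(W)$, we get $W\ge w^*(\cdot-C_1\sigma)$ on this interval. We argue in the same way on the other side of $X_*$ and at $-X_*$. The result is that $\wl>w_F$ wherever $d(X)>C_1\sigma$.

Now start the first propagation rule just before $s_*$. For a constant $C_2>C_1$, the set $\V_s$ contains all points of $E(s_*)$ at distance greater than $C_2\sigma$ from $\C$ and from the edges. By (\ref{sandwich}),
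\begin{equation}\label{upper}
\wu\le w^*+C\sigma .
\end{equation}
At the old edges $w^*>w_F$, so $c$ is Lipschitz there. Consequently $\V_s$ and $\D_s$ reach, from their respective sides, to within $O(\sigma^2)$ of the points $x_i+(-1)^ic_i\sigma$.

\smallskip\noindent{\it Step 3: a gap opens.}
Let $C_3=r\max_{[0,1]}k'$, and fix $\beta\in(0,\frac12)$ with $2C_2C_3\beta<\Lambda$. We claim that, for each small $\sigma>0$ and all large $n$, there is a point within $O(\sigma)$ of $(X_*,s_*)$ at which $b_n\le\frac12-\beta$.

Suppose not. Along a subsequence, $b_n>\frac12-\beta$ on $\{d\le C_2\sigma\}$ at all times near $s_*+\sigma$. If $X_*\ne0$, evenness is used here. By (\ref{upper}), the limit $W$ at time $s_*+\sigma$ satisfies
\[
h\ge g(W)-C_3\beta-C\sqrt\sigma\quad\text{on }\{d\le C_2\sigma\}.
\]
Together with Step 2 this gives $W\le w_\sigma$, for a function $w_\sigma$ as in Lemma \ref{L:load} with $m=2C_2C_3\beta<\Lambda$. Hence $W(X_*,0)<w_F$, which contradicts (\ref{W}).

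Take $R$ from Lemma \ref{L:step} with $\nu=c_F/4$. There are $\nu_0,T_0>0$ with the following property for large $n$. If $b_n\le\frac12-\beta$ and $w_n\le w_F+\nu_0$ at a point $(X,s)$ with $s\ge s_*/2$, then $b_n\le\beta_0$ on $[X-\eta R,X+\eta R]$ at some time in $[s,s+\eta T_0]$. Indeed, a sequence of counterexamples with $\nu_0\to0$ and $T_0\to\infty$ would converge to a solution of (\ref{fast}), defined for all $t$, with $w_0\le w_F$ and $u(0,0)<\frac12$. This solution tends to zero locally uniformly by (F1) and (F3), a contradiction.

By (\ref{upper}), this property applies to the points found above. By Lemma \ref{L:step}(b), the resulting bare interval expands with speed at least $c_F/2$, so it covers $X_*$ after a time $O(\sigma)$. As $\sigma$ is arbitrarily small, $X_*\in\D_s$ for all $s$ slightly larger than $s_*$. The same holds for $-X_*$. The second propagation rule and (\ref{upper}) now give
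\begin{equation}\label{gap}
\D_s\supset\{d<(c_F-C\sqrt\sigma)\,\sigma\}.
\end{equation}

\noindent{\it Step 4: return to a regular stage.}
Combine (\ref{sandwich}), Step 2 and (\ref{gap}) with Lemma \ref{L:load}, this time with $m=\Lambda_F>\Lambda$. We find that $\wl>w_F$ everywhere for each small $\sigma>0$. The endpoints of $\V_s$ next to the new gap therefore retreat with speed at most $c_F$. Following them from times arbitrarily close to $s_*$, we see that they lie within $c_F\sigma$ of $\C$.

Thus $\mu=o(\sigma)$, and the hypotheses of (\ref{dini}) are met. By (\ref{margin}), $D^+\mu\le C\sigma^{-3/4}\mu$. The coefficient is integrable and $\mu\to0$ as $\sigma\downarrow0$, so $\mu=0$. We can now return to Step 1. \hfill$\Box$

\medskip
Steps 1--3 use only $\Lambda>0$. For a single spot this holds whenever $r>r_*$, so we obtain the counterpart of Theorem \ref{T:threshold}(i).

\begin{corollary}\label{C:first}
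Let $r>r_*$ and $\ell<\ell_*$, and put $s_*=\int_\ell^{\ell_*}dl/c(e(l))$. Let $\sigma>0$ be sufficiently small, and then let $\theta$ and $\Phi$ be sufficiently small. Then every patch of half-width $\ell$ has split at time $s_*+\sigma$:
\[
b\le\beta_0\ \text{ for }|X|\le\tfrac12c_F\sigma,\qquad b\ge\tfrac12\ \text{ for }C\sigma\le|X|\le\ell_* .
\]
\end{corollary}

\subsection{Cascades of edge splitting}\label{S:cascade}

We now fix $a$ and $k$ such that $r=r_*$ satisfies (\ref{standing}), and let $r\downarrow r_*$. By (\ref{Delta}), this means $\Delta\downarrow0$. We put $\gamma=c\circ P^{-1}$. This function is smooth near $0$, with $\gamma(0)=0$, and $\gamma'\ge\kappa$ on the range of interest.

\begin{theorem}\label{T:cascade}
For every $N$ there is $\Delta_N>0$ such that the following holds for $0<\Delta<\Delta_N$. The solution of (\ref{flow}) that starts from $(-\ell,\ell)$, $\ell<\ell_*$, is a reduced orbit until after its $N$-th splitting. Only the outermost spots split, so the number of spots runs through $1,2,4,6,\dots,2N$. For $n=2,4,\dots,2N-2$, the stage with $n$ spots lasts
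\[
(1+o(1))\,\frac{n-1}{2\gamma'(0)\,\Delta}\qquad(\Delta\downarrow0),
\]
and at its end every gap has length $\log(1/\Delta)+O(1)$.

Consequently, for such $r$ and sufficiently small $\theta$ and $\Phi$, every even patch of half-width $\ell$ replicates under (\ref{pde}) into $2N$ spots, in the sense of Theorem \ref{T:passage}.
\end{theorem}

We prepare the proof by writing (\ref{flow}) in terms of first integrals. Number the spots $1,\dots,n$ from the left, and let $l_j$ and $y_j$ be their lengths and centers. Let $d_j$ be the length of the gap after spot $j$, and let $v$ be the largest absolute edge speed. With $w=w^E$, the quantities
\[
p_j=\tfrac12(r-w_M)^2-\tfrac12w_X^2+\int_{w_M}^wg,\qquad q_j=\tfrac12(r-w)^2-\tfrac12w_X^2
\]
are constant on spot $j$ and gap $j$, respectively. On the unbounded gaps $q_0=q_n=0$. At an edge we have $P(w)=p-q$, so that
\begin{equation}\label{ly}
\begin{aligned}
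l_j'&=\gamma(p_j-q_j)+\gamma(p_j-q_{j-1}),\\
2y_j'&=\gamma(p_j-q_j)-\gamma(p_j-q_{j-1}).
\end{aligned}
\end{equation}
If spot $j$ contains a minimum $w_{\min}$, then $\pi_j:=p_j-\Delta=\int_{w_F}^{w_{\min}}g$. The spot is thus critical when $\pi_j=0$.

By (\ref{slow}), $r-w=\frac12e^{-|\cdot|}*(P'(w)\one_E)$. Hence $q_j=\frac12e^{-d_j}U^-U^+$, where $U^\pm$ are the integrals of $e^{-\dist(X,\text{gap})}P'(w)$ over the parts of $E$ on either side of the gap. If the lengths of the spots are bounded below, (\ref{L1}) yields
\begin{equation}\label{q}
q_j\asymp e^{-d_j},\qquad|q_j'|\le Cq_jv .
\end{equation}

Next, suppose that a spot has length close to $2\ell_*$ and that the adjacent gaps are long. Near this spot $w$ is close to the profile of an isolated critical spot, so $p$ and $q$ are small. In a gap between two such spots, $r-w=\sqrt{2q_j}\cosh(X-X_0)$. It follows that
\begin{equation}\label{d}
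d_j=-\log q_j+H(q_j,p_j,p_{j+1}),
\end{equation}
with $H$ smooth near $0$.

Inside such a spot we use $z=|w_X|$ as variable of integration. The distance from the minimum to an edge is then $\LL(\pi,p-q)$, where
\[
\LL(\pi,y)=\int_0^QG(\pi+\tfrac12z^2)\,dz,\qquad \pi+\tfrac12Q^2=\int_{w_F}^{P^{-1}(y)}g,
\]
and $G$ is defined by $G(\int_{w_F}^wg)=1/g(w)$. Since $k'(\frac12)>0$, the derivative $G'(x)$ is asymptotic to a negative multiple of $x^{-1/2}$ as $x\downarrow0$. So $\partial_\pi\LL$ is asymptotic to a negative multiple of $\log(1/\pi)$, while $\partial_y\LL$ is bounded. We define the \emph{slack} of spot $j$ by
\[
S_j=\LL(0,\Delta-q_{j-1})+\LL(0,\Delta-q_j)-l_j .
\]
There is a constant $\kappa_0>0$ such that, as $p$, $q$ and $\Delta$ tend to zero,
\begin{equation}\label{slack}
S_j=(\kappa_0+o(1))\,\pi_j\log(1/\pi_j),\qquad S_j'=-l_j'+O\big((q_{j-1}+q_j)v\big).
\end{equation}
We write $\lambda=\log(1/\Delta)$ and $\alpha=\frac12\gamma'(0)$.

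\medskip\noindent{\bf Proof of Theorem \ref{T:cascade}.}
We show by induction over $n=1,2,4,\dots$ that, for small $\Delta$, the orbit reaches a simple splitting of the outermost among $n$ spots. For $n\ge2$ we show in addition that, at this moment,
\begin{equation}\label{ind}
q_j=\Big(\frac{2j(n-j)}{n-1}+o(1)\Big)\Delta,\qquad p_j=\tfrac12(q_{j-1}+q_j)+o(\Delta).
\end{equation}
For $n=1$ the claim holds because $\Lambda=2g(w_F)\gamma(\Delta)$.

\smallskip\noindent{\it Step 1: an isolated splitting at $\Delta=0$.}
Here $\Lambda=0<\Lambda_F$, so the critical spot has a unique continuation $(-y,-x)\cup(x,y)$. Each of these two spots contains a minimum. While the pattern is regular we have $p=\pi>0$, $y'=\gamma(p)>0$ and $x'=-\gamma(p-q)$.

At a first critical time we would have $p=0$, and hence $\Lambda<0$. Lemma \ref{L:load}, applied backward in time with $m=0$, would then give $\min w<w_F$ just before that time. So the pattern stays regular. By monotonicity in $E$, the spots are shorter than $2\ell_*$. The gap cannot close, since $y>\ell_*$. The lengths of the spots are bounded below, since very short spots have $w$ close to $r$ and grow.

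Finally $(x+y)'\ge\kappa q\ge\kappa e^{-2x}$, so $x\to\infty$. The length then obeys $l'=2c(e(l/2))+o(1)$, and tends to $2\ell_*$.

\smallskip\noindent{\it Step 2: the daughters separate.}
Assume the induction hypothesis, and let $\sigma$ be the time since the splitting. Fix $\sigma_1>0$. We show that, for small $\Delta$, the orbit is regular for $0<\sigma\le\sigma_1$.

On this interval the old gaps have $q=O(\Delta)$ and $q'=O(\Delta)$ by (\ref{q}). An inner spot starts with $\pi\asymp\Delta$ and $S\asymp\Delta\lambda$, and it has $S'=O(\pi+\Delta)$. By (\ref{slack}) it keeps $\pi\asymp\Delta$, and its edges move by $O(\Delta)$.

Consider a daughter spot, and let $q(\sigma)$ belong to the gap beyond the edge that it inherited from its parent. The initial length of the daughter is $\LL(0,\Delta-q(0))$. The inherited edge has speed $O(\Delta+\sigma)$, and the new edge retreats with speed $c_F-O(\sqrt\sigma)$. So there is $\sigma_0>0$, independent of $\Delta$, such that the length has dropped by at least $c_F\sigma/2$ at each time $\sigma\le\sigma_0$. A critical daughter, however, would have length at least
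\[
\LL(0,\Delta-q(\sigma))\ge\LL(0,\Delta-q(0))-C\Delta\sigma .
\]
Hence the daughters are regular on $(0,\sigma_0]$.

As $\Delta\to0$, all other spots are at a distance that tends to infinity. By compactness and uniqueness, each pair of daughters converges, after translation, to the orbit of Step 1. This gives regularity on $[\sigma_0,\sigma_1]$. It also shows that no old gap has grown by more than $o(1)$ at time $\sigma_1$.

\smallskip\noindent{\it Step 3: weak interaction.}
From now on $n$ is the new number of spots, so the new gaps have the indices $1$ and $n-1$. Let $\delta>0$ be small. Choose $\sigma_1$ so large that all lengths lie within $\delta$ of $2\ell_*$, and all gaps are much longer than is needed to make a spot of length $2\ell_*-\delta$ grow. Set
\[
u_j=2(r-w_M)^2e^{2\ell_*}e^{-(y_{j+1}-y_j)}\quad(1\le j<n),\qquad u_0=u_n=0 .
\]
The formula for $q_j$ above gives $q_j=(1+o_\delta(1))u_j$. Here $o_\delta(1)$ tends to zero with $\delta$, uniformly for small $\Delta$. The mean value theorem in (\ref{ly}) gives $y_j'=\alpha(1+o_\delta(1))(q_{j-1}-q_j)$, and thus
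\begin{equation}\label{toda}
-\frac{u_j'}{u_j}=\alpha(2u_j-u_{j-1}-u_{j+1})+o_\delta(1)\,(u_{j-1}+u_j+u_{j+1}).
\end{equation}

The form $\sum_j(u_j-u_{j-1})^2$ is positive definite, so $U=\sum_ju_j$ satisfies $U'\asymp-U^2$. As long as the orbit is regular, the gaps therefore stay long and the lengths stay within $\delta$ of $2\ell_*$. In the remainder of the proof $t$ denotes the time $s$, shifted so that $t=1/U$ at $\sigma=\sigma_1$. Then $U\asymp1/t$. As $t$ grows, the lengths approach $2\ell_*$ and the error factors tend to zero, uniformly for small $\Delta$.

Equation (\ref{toda}) also gives
\begin{equation}\label{growth}
(1/u_j)'\le3\alpha .
\end{equation}
At the initial time $u_1\asymp1/t$, while the old gaps have $u_j\ge(2-o_\delta(1))\Delta$. By (\ref{growth}) there is $\kappa_1>0$ such that, for $t\le\kappa_1/\Delta$, all gaps have $u_j\ge\Delta$ and all spots have $q_{j-1}+q_j\ge3\Delta$. A critical spot would then have $l_j'\le-\kappa(q_{j-1}+q_j)$, and hence $S_j'>0$ by (\ref{slack}). This is impossible at a first zero of $S_j$. So the orbit is regular up to $t=\kappa_1/\Delta$.

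\smallskip\noindent{\it Step 4: the gaps equilibrate.}
We claim that for each $j$ there are $m_j>0$ and $\zeta_j<1$ such that $u_j\ge m_j/t$ for $t\ge t_j:=\Delta^{-\zeta_j}$. For $j=1$ this follows from (\ref{growth}).

Assume the claim for $j$. As long as $u_{j+1}\le m_j/(12t)$, equation (\ref{toda}) gives $u_{j+1}'/u_{j+1}\ge\omega/t$ with $\omega=\alpha m_j/4$. So $u_{j+1}\ge\Delta\,(t/t_j)^\omega$. The level $m_j/(12t)$ is therefore reached by a time $C\Delta^{-(1+\omega\zeta_j)/(1+\omega)}$, and this exponent is smaller than $1$. From then on (\ref{growth}) gives the claim for $j+1$.

Put $\zeta=\max_j\zeta_j$. For $t\ge\Delta^{-\zeta}$, the vector with entries $z_j=\alpha tu_j$ stays in a compact subset of $(0,\infty)^{n-1}$. It satisfies
\[
\frac{d\log z_j}{d\log t}=1-(2z_j-z_{j-1}-z_{j+1})+o(1).
\]
The limiting system has the equilibrium $z_j^*=\frac12j(n-j)$. The derivative of $\sum_j(z_j-z_j^*\log z_j)$ with respect to $\log t$ is at most $-\kappa|z-z^*|^2+o(1)$. Between $t=\Delta^{-\zeta}$ and $t=\Delta^{-(1+\zeta)/2}$, the increment of $\log t$ tends to infinity. Hence, as long as the orbit is regular,
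\begin{equation}\label{selfsim}
q_j=(1+o(1))\,\frac{j(n-j)}{2\alpha t}\qquad\text{for }t\ge\Delta^{-(1+\zeta)/2}.
\end{equation}

\noindent{\it Step 5: the outermost spots become critical.}
Consider times $t\asymp1/\Delta$, and put
\[
\pi_j^*=\max\{0,\ \tfrac12(q_{j-1}+q_j)-\Delta\}.
\]
Let $\nu>0$. By (\ref{ly}) and (\ref{slack}), there is $\kappa_\nu>0$ such that $S_j'\le-\kappa_\nu S_j/\lambda$ if $\pi_j\ge\pi_j^*+\nu\Delta$, and $S_j'\ge\kappa_\nu\Delta$ if $\pi_j\le\pi_j^*-\nu\Delta$. During a time $\lambda^3$ the $q_j$ change by $o(\Delta)$, while these inequalities bring $\pi_j$ to within $2\nu\Delta$ of $\pi_j^*$. Therefore
\begin{equation}\label{relax}
\pi_j=\pi_j^*+o(\Delta),\qquad v=O(\Delta).
\end{equation}

If $q_1\le(2-\nu)\Delta$, then $S_1'\le-\kappa_\nu\Delta$, and $S_1=O(\Delta\lambda)$ reaches zero within a time $O(\lambda)$. By (\ref{selfsim}) there is thus a first critical time $t_*=O(1/\Delta)$, and $q_1\ge(2-o(1))\Delta$ until then. The inner spots have $\pi_j\ge(1-o(1))\Delta$, so only the outermost ones are critical at $t_*$. Now (\ref{relax}) gives $q_1(t_*)=(2+o(1))\Delta$. This proves (\ref{ind}), and
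\[
t_*=(1+o(1))\,\frac{n-1}{4\alpha\Delta}.
\]

\noindent{\it Step 6: the splitting is simple.}
We apply (\ref{wronski}) to the first spot. At its left edge, $\psi P'(w)=g(w_F)$. At its right edge the same identity holds up to $O(e^{-d_1})=O(\Delta)$, as one sees by solving for $\psi$ and $w$ in the gap. At the edges of inner spots $\psi=O(\Delta)$. Since $v=O(\Delta)$,
\begin{equation}\label{Lam}
\Lambda=g(w_F)\,l_1'(t_*)+O(\Delta^2)=g(w_F)\gamma'(0)\big(2\Delta-q_1(t_*)\big)+O(\Delta^2).
\end{equation}
In particular $\Lambda<\Lambda_F$. To obtain $\Lambda>0$, we prove that $(2\Delta-q_1(t_*))/\Delta^2\to\infty$.

Suppose instead that this quotient is bounded above by $M$ along a sequence $\Delta\to0$. Fix a large $R$ and consider $t\in[t_*-R,t_*]$. On this interval (\ref{relax}) shows that $l_j'=o(\Delta)$ and that $p_j$ varies by $o(\Delta)$. By (\ref{toda}) and (\ref{selfsim}), $(y_2-y_1)'=(1+o(1))/t$. Hence (\ref{d}) gives
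\[
\log q_1(t)-\log q_1(t_*)=(t_*-t)/t_*+o(\Delta).
\]
By (\ref{ly}) and (\ref{slack}), and since $\pi_1=o(S_1)$,
\[
S_1'=\gamma'(0)(q_1-2\Delta-2\pi_1)+O(\Delta^2)\ge\big(\kappa(t_*-t)-C_M\big)\Delta^2-o(1)S_1 .
\]
Here $\kappa$ and $C_M$ do not depend on $R$. Integrating from $t_*-R$, where $S_1\ge0$, we obtain
\[
S_1(t_*)\ge\big(\tfrac12\kappa R^2-C_MR-o(1)\big)\Delta^2>0
\]
for large $R$. This contradicts $S_1(t_*)=0$, and the induction is complete.

The gap lengths follow from (\ref{ind}) and (\ref{q}). The statement about (\ref{pde}) follows from Theorem \ref{T:passage}. \hfill$\Box$

\section{Discussion}\label{S:disc}

The threshold $r_*$ has a simple ecological meaning. A front at rest collects a definite flux of water from the bare soil in front of it. The vegetation behind the front can take up only a limited flux before its interior dries out to the fold. For $r>r_*$ the supply exceeds this limit, so the front can never come to rest, and the patch makes room for new gaps by splitting. This balance does not require a uniform vegetated state. For that reason, recolonization can begin at a rainfall level well below the one at which such a state appears (Remark \ref{R:tipping}).

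The criterion agrees with two simulations in \cite[section 4.1]{JDCM}, although our theorems do not say how small $\theta$ and $\Phi$ must be. Both simulations have $a=0.032$, $\Phi=0.3$ and $\Omega=0.1$. The stationary spot, with $\Psi=1.3714$ and $\Theta=0.2$, has $r\approx4.57<r_*\approx4.70$. The front that deposits a periodic pattern, with $\Psi=1.619$ and $\Theta=0.5$, has $r\approx5.40>r_*\approx5.10$. This suggests that the gaps in the second simulation are created at the fold, by the mechanism of section \ref{S:passage}.

The proofs rely on a bistable fast equation that ends in a quadratic fold, and on a water uptake that increases with biomass. We expect them to carry over to other activator--inhibitor systems with these features. The assumption $\Phi\ll1$ is more essential, since it provides the bound $W\ge w_F$. For $\Phi$ of order $1$, delayed collapse can produce oscillations in the water level, and these would have to be controlled.

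The main open problem is the long-time structure of the wake. Theorem \ref{T:threshold} controls the outer fronts for all time, but Theorem \ref{T:cascade} describes the interior only during finitely many splittings. An infinite cascade would require estimates that are uniform in the number of spots. It would also require excluding contacts with the fold at which $\Lambda=0$, since our argument does not force a gap to open there. In two space dimensions one must in addition account for transverse instabilities of the fronts, which may allow vegetation to spread even for $r<r_*$.

\end{document}
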